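\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\DeclareMathOperator{\lcm}{lcm}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\Pp{{\mathcal P}}
\def\Qq{{\mathcal Q}}
\def\Ss{{\mathcal S}}
\def\T{{\mathcal T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Primitive divisors of Mersenne numbers and the values of Euler's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(n)$ be the sum of $1/d$ over the integers $d$ modulo which $2$ has order $n$. We show that $nE(n)\to0$ on a set of asymptotic density $1$. This settles a problem of Erd\H{o}s on the distribution of $nE(n)$; Pomerance had obtained the same conclusion for logarithmic density. Using the recently proved extended Riemann hypothesis and Poisson--Dirichlet law for shifted primes, we also count the exceptions. For each fixed $t>0$, the number of $n\le x$ with $nE(n)>t$ is $\frac{x}{\log x}\exp((C+o(1))(\log\log\log x)^2)$, where $C=0.8178\dots$ is the constant in the Maier--Pomerance estimate for the number of totients. Finally, we show that $E(n)=n^{-o(1)}$ along an infinite sequence.
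\end{abstract}

\maketitle

\section{Introduction}
Let $\ell(d)$ denote the order of $2$ modulo an odd number $d$. Call $d$, whether prime or composite, a \textsf{primitive divisor} of $2^n-1$ when $\ell(d)=n$. Our subject is the distribution of
\[ E(n)=\sum_{\ell(d)=n}\frac1d, \]
a function which arises in Romanov's theorem on the integers $p+2^k$ and which has been studied by Erd\H{o}s \cite{erdos51,erdos71} and Pomerance \cite{pomerance86}.

On average, $E(n)$ has size $1/n$. Indeed, every odd $d\le x$ is a primitive divisor of $2^n-1$ for some $n\le x$, so that $\sum_{n\le x}E(n)>\frac12\log x$. Erd\H{o}s \cite{erdos51} proved that this sum is $O(\log x)$, and Engberg and Pollack \cite{EP21} showed that it is asymptotic to $\frac12\log x$, given the Riemann hypothesis for Dedekind zeta functions (ERH).

In 1971, Erd\H{o}s \cite{erdos71} raised several problems about the normalized quantity $nE(n)$, among them whether it has a distribution function. Pomerance \cite{pomerance86} proved in 1986 that $nE(n)\to0$ on a set of \emph{logarithmic} density $1$. This leaves only one candidate for the distribution function, but does not show that it exists. The difficulty is that very little is known about $\ell(p)$ for individual primes $p$, and the orders might crowd into a sparse sequence of intervals $(x,2x]$. As far as we know, the problem has remained open. Our first theorem resolves it.

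\begin{thm}\label{thm:density} Let $\delta=1-\frac{1+\log\log2}{\log2}=0.08607\dots$, and fix $\eta>0$. Then
\[ nE(n)\le(\log n)^{-\delta+\eta} \]
for all $n$ outside a set of asymptotic density $0$. In particular, $nE(n)$ has a distribution function, namely that of a unit mass at $0$.
\end{thm}

How many exceptions are there? Put
\[ N(x,t)=\#\{n\le x: nE(n)>t\}. \]
If $2$ is a primitive root modulo $p$, then $n=p-1$ is counted by $N(p,\frac12)$. More generally, $nE(n)$ is not small when $n=\ell(d)$ is comparable to $d$, and then $n$ is a large divisor of $\phi(d)$. This invites a comparison with the number $V(x)$ of \textsf{totients} (values of $\phi$) up to $x$. Set
\[ a_i=(i+1)\log(i+1)-i\log i-1\qquad(i\ge1), \]
let $\rho=0.54259\dots$ be the positive solution of $\sum_{i\ge1}a_i\rho^i=1$, and let $C=1/(2|\log\rho|)=0.81781\dots$. Maier and Pomerance \cite{MP88} proved that
\[ V(x)=\frac{x}{\log x}\exp\big((C+o(1))(\log\log\log x)^2\big). \]
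Our main result is that $N(x,t)$ obeys the same estimate, with the same constant.

\begin{thm}\label{thm:count} For each fixed $t>0$, as $x\to\infty$,
\[ N(x,t)=\frac{x}{\log x}\exp\big((C+o(1))(\log\log\log x)^2\big). \]
\end{thm}

For the lower bound we need a supply of integers at which $E(n)$ is very large. The study of large values of $E(n)$ also goes back to \cite{erdos71,pomerance86}. We determine their order on the logarithmic scale.

\begin{thm}\label{thm:large} We have $\displaystyle\limsup_{n\to\infty}\frac{\log E(n)}{\log n}=0$.
\end{thm}

Theorems \ref{thm:count} and \ref{thm:large} rest on two results from preprints released by OpenAI in 2026. The first is ERH \cite{OAIERH} (see also \cite{altERH}), which enters the proof of Theorem \ref{thm:count} only through Proposition \ref{prop:ERH}. The second is the Poisson--Dirichlet law for the prime factors of $p-1$ \cite{OAIPD}, stated below as Proposition \ref{prop:PD}. It is used for Theorem \ref{thm:large} and for the lower bound in Theorem \ref{thm:count}. The proof of Theorem \ref{thm:density} uses neither.

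\section{Preliminaries}
The letters $p$ and $q$ are reserved for primes, and $d$ is always odd. We write $P(n)$, $\omega(n)$ and $\tau(n)$ for the largest prime factor, the number of distinct prime factors, and the number of divisors of $n$, with $P(1)=1$. If $\Qq$ is a set of primes, $\omega_{\Qq}(n)$ counts the members of $\Qq$ that divide $n$. We put $u(X)=\max\{1,\log\log X\}$. Throughout, $x$ is large, and
\[ L=\log\log x,\qquad \Lambda=\log\log\log x,\qquad y=x^{1/(4L)},\qquad G=(\log x)^{14}. \]

We use four standard estimates. For $X\ge Y\ge2$,
\begin{equation}\label{eq:smooth} \#\{n\le X:P(n)\le Y\}\ll X\exp\Big(-\frac{\log X}{2\log Y}\Big) \end{equation}
(see \cite[Theorem III.5.1]{tenenbaum15}). The Brun--Titchmarsh inequality gives, uniformly in $g$,
\begin{equation}\label{eq:BT} \sum_{\substack{p\le X\\ g\mid p-1}}\frac1p\ll\frac{u(X)}{\phi(g)}. \end{equation}
Since $\omega(2^n-1)<n$,
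\begin{equation}\label{eq:trivial} \#\{p:\ell(p)\le Y\}\le Y^2. \end{equation}
Lastly, uniformly for $0<\theta\le1$ and all sets $\Qq$ of primes not exceeding $X$,
\begin{equation}\label{eq:sieve} \sum_{p\le X}\theta^{\omega_{\Qq}(p-1)}\ll\frac{X}{\log X}\exp\bigg(-(1-\theta)\sum_{q\in\Qq}\frac1q\bigg). \end{equation}
To see \eqref{eq:sieve}, form $\Qq'$ by keeping each $q\in\Qq$ independently with probability $1-\theta$. By Brun's sieve, the number of $p\le X$ with $\omega_{\Qq'}(p-1)=0$ is $\ll\frac{X}{\log X}\prod_{q\in\Qq'}(1-1/q)$. Now take expectations.

Very large primitive divisors will be removed using the following case of a lemma of Engberg and Pollack \cite[Lemma 4.3]{EP21}.

\begin{prop}\label{prop:EP} The number of odd $d\le X$ with $\ell(d)\le d^{2/5}$ is $O(X/(\log X)^2)$.
\end{prop}

Call $n$ \textsf{ordinary} if $x<n\le2x$ and $\tau(n)\le(\log x)^3$. All but $O(x/(\log x)^2)$ integers in $(x,2x]$ are ordinary, and an ordinary $n$ has $\omega(n)\le5L$. Let $\D$ be the set of $d\le x^3$ for which $\ell(d)$ is ordinary and the prime $p=P(d)$ satisfies
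\[ p>y,\qquad p^2\nmid d,\qquad \ell(p)>p^{1/3},\qquad \gcd(\ell(p),\ell(d/p))\le G. \]

\begin{lem}\label{lem:reduce} The $d\notin\D$ for which $\ell(d)$ is ordinary have reciprocal sum $O(1/\log x)$.
\end{lem}

\begin{proof} Those $d>x^3$ have $\ell(d)\le d^{2/5}$, and so contribute $O(1/\log x)$ by Proposition \ref{prop:EP}. Since $d>\ell(d)>x$, it follows from \eqref{eq:smooth} that those with $P(d)\le y$ contribute $\ll e^{-2L}\log y\le1/\log x$. Write each remaining $d\le x^3$ as $pm$, where $p=P(d)>y$. By \eqref{eq:trivial}, the cases where $p\mid m$ or $\ell(p)\le p^{1/3}$ contribute $O(y^{-1/3}\log x)$. In the cases that are left, $p-1$ is divisible by some $g>G$ which is one of the at most $(\log x)^3$ divisors of $\ell(m)$. By \eqref{eq:BT}, these contribute
\[ \ll\sum_{m\le x^3}\frac1m\cdot(\log x)^3\cdot\frac{L}{G^{1/2}}\ll\frac1{\log x}.\qedhere \]
\end{proof}

\section{The distribution function: Proof of Theorem \ref{thm:density}}
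As in the work of Erd\H{o}s and Murty \cite{EM99}, we make up for our ignorance of $\ell(p)$ by considering all divisors of $p-1$. The next result is due to Ford \cite[Theorem 6 and Corollary 2]{ford08}.

\begin{prop}\label{prop:forddiv} For $3\le w\le\sqrt X$, the number of $p\le X$ such that $p-1$ has a divisor in $(w,2w]$ is $\ll X(\log X)^{-1}(\log w)^{-\delta}$.
\end{prop}

\begin{lem}\label{lem:local} Uniformly in $m$, the primes $p>P(m)$ with $pm\in\D$ have reciprocal sum $O(L^2(\log x)^{-\delta})$.
\end{lem}

\begin{proof} Let $w=x/\ell(m)$. For each such $p$, the number
\[ \frac{\ell(pm)}{\ell(m)}=\frac{\ell(p)}{\gcd(\ell(p),\ell(m))} \]
is a divisor of $p-1$ lying in $(w,2w]$. It exceeds $y^{1/3}/G$, and so we may assume $w>y^{1/4}$. Consider those $p\in(X/2,X]$, where $X=2^jw$ and $1\le j\ll\log x$. If $X\ge w^2$, Proposition \ref{prop:forddiv} applies directly. If $X<w^2$, the complementary divisor of $p-1$ lies in $(2^{j-3},2^j]$, and $2^j<\sqrt X$. Three applications of the proposition (or Chebyshev's bound, if $j\le4$) then show that there are $O(Xj^{-\delta}/\log X)$ such primes. Hence the reciprocal sum is
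\[ \ll\frac1{\log w}\sum_{j\ll\log x}\big(j^{-\delta}+(\log w)^{-\delta}\big)\ll L^2(\log x)^{-\delta}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}] Fix a large number $Q$. For a set $\Ss$ of odd primes up to $Q$, put $\theta(\Ss)=\prod_{q\in\Ss}(1-1/q)$. Let $\Ss(n)$ consist of the odd primes $q\le Q$ that do not divide $n$. Then $\theta(\Ss(n))\ll n/(\phi(n)\log Q)$. As $n/\phi(n)$ is bounded on average, all but $O(x/(\eta\log Q))$ integers $n\in(x,2x]$ have $\theta(\Ss(n))\le\eta/4$.

Fix one of the finitely many $\Ss$ with $\theta(\Ss)\le\eta/4$. If $q\mid p-1$ and $2$ is not a $q$th power modulo $p$, then $q\mid\ell(p)$. By Chebotarev's theorem, this condition on $p$ has density $\frac1{q-1}-\frac1{q(q-1)}=\frac1q$. The conditions for different $q\in\Ss$ are independent, because $\mathbb Q(\zeta_k,2^{1/k})$ has degree $k\phi(k)$ for odd $k$. So the primes $p\le x^3$ with $\omega_{\Ss}(\ell(p))=0$ have reciprocal sum at most $(\eta/4+o(1))L$, and the integers $m$ composed of these primes have reciprocal sum $O((\log x)^{\eta/3})$.

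If $pm\in\D$ and $\Ss(\ell(pm))=\Ss$, then $m$ is one of these integers. By Lemmas \ref{lem:reduce} and \ref{lem:local},
\[ \sum_{\substack{n\text{ ordinary}\\ \theta(\Ss(n))\le\eta/4}}E(n)\ll_{Q,\eta}(\log x)^{-\delta+\eta/2}. \]
Thus only $o(x)$ of the $n$ in this sum have $nE(n)>(\log n)^{-\delta+\eta}$. Summing over dyadic intervals, we find that the exceptional set in the theorem has upper density $O(1/(\eta\log Q))$. Now let $Q\to\infty$.
\end{proof}

\section{Large values of $E(n)$: Proof of Theorem \ref{thm:large}}
The following is the main theorem of \cite{OAIPD}.

\begin{prop}\label{prop:PD} Choose $p$ uniformly from the odd primes up to $X$, and let $q_1\ge q_2\ge\cdots$ be the prime factors of $p-1$, with multiplicity. For each fixed $r$, the vector $(\log q_i/\log(p-1))_{i\le r}$ converges in distribution, as $X\to\infty$, to the first $r$ coordinates of the Poisson--Dirichlet law with parameter $1$.
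\end{prop}

We need only that the limit has a positive density on the region $t_1>\dots>t_r>0$, $\sum t_i<1$. The construction below is modeled on Erd\H{o}s's construction of totients with many preimages \cite{erdos35}.

\begin{lem}\label{lem:seed} Fix $\eta\in(0,\frac1{10}]$. For every large $Y$, there is an integer $n$ with
\[ P(n)\le Y,\qquad Y^{1-2\eta}\le\log n\le Y,\qquad E(n)\ge n^{-20\eta}. \]
\end{lem}

\begin{proof} Let $r=\lceil1/\eta\rceil$, $X=Y^r$ and $k=\lfloor Y^{1-2\eta}\rfloor$. Let $\Pp$ be the set of $p\le X$ for which $\ell(p)>X^{1/3}$ and the $r$ largest prime factors of $p-1$ all lie in $(Y^{1-\eta},Y]$. Applying Proposition \ref{prop:PD} to the open cube $(1-\eta/2)/r<t_i<1/r$, and using \eqref{eq:trivial}, we see that $\#\Pp\gg X/\log X$. For $p\in\Pp$, the part of $p-1$ composed of primes up to $Y^{1-\eta}$ is at most $X^\eta$. So if $e(p)$ is the part of $\ell(p)$ composed of primes exceeding $Y^{1-\eta}$, then $e(p)>X^{1/5}$. Also, $\omega(e(p))\le2r$.

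Choose $k$ primes from $\Pp$ in succession, keeping the numbers $e(p)$ pairwise coprime. At each step, at most $2rk\cdot X/Y^{1-\eta}\le\frac12\#\Pp$ primes are forbidden. The products $d$ of the chosen primes are at most $X^k$, and so they have reciprocal sum at least
\[ \frac1{k!}\Big(\frac{\#\Pp}{2X}\Big)^k\ge Y^{-k}. \]
Each such $d$ has $X^{k/5}\le\ell(d)\le X^k$ and $P(\ell(d))\le Y$. By Rankin's method, the number of possible values of $\ell(d)$ is at most
\[ X^{2\eta k}\prod_{q\le Y}(1-q^{-2\eta})^{-1}=X^{2\eta k}\exp(O(Y^{1-2\eta}))\le X^{2\eta k}Y^k. \]
One of these values $n$ therefore has $E(n)\ge X^{-2\eta k}Y^{-2k}\ge X^{-4\eta k}\ge n^{-20\eta}$. The bounds on $\log n$ hold because $\log n\asymp k\log Y$.
\end{proof}

Since $E(n)\le\sum_{d\mid2^n-1}1/d\ll\log(2n)$, Theorem \ref{thm:large} follows on letting $\eta\downarrow0$.

\section{Counting the exceptions: Proof of the upper bound in Theorem \ref{thm:count}}
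\subsection{Preliminaries on the index}
Write $\iota(p)=(p-1)/\ell(p)$. We require two known consequences of ERH. The first is the effective Chebotarev theorem \cite{LO77} for $\mathbb Q(\zeta_k,2^{1/k})$, as in Hooley's work \cite{hooley67}. The second is a case of a theorem of Kurlberg and Pomerance \cite[Theorem 23]{KP05}.

\begin{prop}\label{prop:ERH} For large $X$ and $1\le k\le X$,
\[ \#\{p\le X:k\mid\iota(p)\}\ll\frac{X}{k\phi(k)\log X}+\sqrt X\log X. \]
Moreover, $\#\{p\le X:\iota(p)>\log X\}\ll X\log\log X/(\log X)^2$.
\end{prop}

An odd prime $p$ will be called \textsf{good} when $\iota(p)\le(\log p)^3$, and \textsf{bad} when it is not good.

\begin{lem}\label{lem:index} The following hold for large $X$.
\begin{enumerate}
\item[(a)] $\sum_{p\le X\text{ good}}\iota(p)^{1/2}\ll X/\log X$.
\item[(b)] There are $O(X\log\log X/(\log X)^2)$ bad primes $p\le X$.
\item[(c)] All but $O(X/(\log X)^4)$ bad primes $p\le X$ satisfy
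\begin{equation}\label{eq:middle} \sqrt p\,(\log p)^{-6}\le\ell(p)\le\sqrt p\,(\log p)^6. \end{equation}
\end{enumerate}
\end{lem}

\begin{proof} For (a), multiply the first bound of Proposition \ref{prop:ERH} by $k^{1/2}$ and sum over $k\le(\log X)^3$. Part (b) follows from the second bound. For (c), it suffices to treat $p\in(X/2,X]$. Summing the first bound over $(\log(X/2))^3<k\le\sqrt X/(\log X)^5$ shows that all but $O(X/(\log X)^4)$ of these bad primes have $\ell(p)\le\sqrt X(\log X)^5$. By \eqref{eq:trivial}, at most $X/(\log X)^4$ have $\ell(p)\le\sqrt X/(\log X)^2$.
\end{proof}

Let $U$ be a positive integer, and put $Y=\exp(e^U)$ and $z=e^{4U}$. If $p\le Y$ is good, then $\iota(p)<z$, and so every prime $q>z$ dividing $p-1$ also divides $\ell(p)$. Say that an integer $d$ with $P(d)\le Y$ is \textsf{linked} if some prime $q>z$ divides both $p-1$ and $p'-1$, for distinct primes $p,p'$ dividing $d$. By \eqref{eq:BT},
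\begin{equation}\label{eq:linked} \sum_{d\text{ linked}}\frac1d\ll e^U\sum_{q>z}\frac{U^2}{q^2}\ll e^{-U}. \end{equation}
We keep this notation through the next two lemmas.

\begin{lem}\label{lem:few} For all integers $U\ge1$ and $K\ge0$,
\[ \sum_{\substack{P(d)\le Y\\ \omega(\ell(d))\le K}}\frac1d\le\exp\big(O(\sqrt{K+U})\big). \]
\end{lem}

\begin{proof} By \eqref{eq:linked}, we may ignore the linked $d$. Let $\Qq$ be the set of primes exceeding $z$, and let $s=(K+U)^{-1/2}$. Each remaining $d$ satisfies $\sum_{p\mid d,\ p\text{ good}}\omega_{\Qq}(p-1)\le K$. So the reciprocal sum of these $d$ is at most
\[ e^{sK}\prod_{p\text{ bad}}\Big(1+\frac1{p-1}\Big)\prod_{p\le Y}\Big(1+\frac{e^{-s\omega_{\Qq}(p-1)}}{p-1}\Big). \]
The first product converges, by Lemma \ref{lem:index}(b). Since $1-e^{-s}\ge s/2$, we obtain from \eqref{eq:sieve} and partial summation that
\[ \sum_p\frac{e^{-s\omega_{\Qq}(p-1)}}{p}\ll\log\log z+\int_z^\infty\Big(\frac{\log z}{\log v}\Big)^{s/2}\frac{\mathrm{d}v}{v\log v}\ll\log(4U)+\frac1s. \]
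Each of $sK$, $\log(4U)$ and $1/s$ is $O(\sqrt{K+U})$.
\end{proof}

\subsection{Terminal integers}
Fix an integer $R\ge2$ and a real number $\epsilon\in(0,\frac14)$. In the rest of this section, implied constants may depend on $R$ and $\epsilon$. Define $\sigma>0$ by
\[ \sum_{i=1}^Ra_i\sigma^i=1+\epsilon. \]
Then $\sigma<1$, since $a_1+a_2>\frac54$. Also, $\sigma\to\rho$ as $R\to\infty$ and $\epsilon\to0$.

If the distinct prime factors of $d$ are $p_0>p_1>\cdots$, put $u_i(d)=u(p_i)$, with $u_i(d)=0$ when $i\ge\omega(d)$. We call $d$ \textsf{terminal} if $d=1$, or $p_0$ is bad, or $p_0^2\mid d$, or
\begin{equation}\label{eq:crowded} \sum_{i=1}^Ra_iu_i(d)>(1+\epsilon)u_0(d). \end{equation}
Inequalities of the type \eqref{eq:crowded} were introduced by Maier and Pomerance \cite{MP88}, who observed that they force $\phi(d)$ to have abnormally many prime factors. We adapt their argument to show that a terminal integer is either rare itself or has a rare order. Let $\T_U$ be the set of terminal $d>1$ with $U-1<u_0(d)\le U$.

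\begin{lem}\label{lem:terminal} There is a constant $c=c(R,\epsilon)>0$ such that, for each $U\ge1$, some set $\M_U$ of positive integers satisfies
\[ \sum_{m\in\M_U}\frac{e^{c\omega(m)}}{m}\ll e^{-cU}\qquad\text{and}\qquad\sum_{\substack{d\in\T_U\\ \ell(d)\notin\M_U}}\frac1d\ll e^{-cU}. \]
\end{lem}

\begin{proof} For bounded $U$ we can take $\M_U$ to be empty, so let $U$ be large. If $d\in\T_U$, then $P(d)\le Y$ and $P(\ell(d))\le Y$. We begin by placing in $\M_U$ all $m$ with $P(m)\le Y$ and $\omega(m)>10U$. For these $m$,
\begin{equation}\label{eq:manyprimes} \sum_m\frac{e^{\omega(m)/2}}{m}\le e^{-5U}\prod_{q\le Y}\Big(1+\frac{e}{q-1}\Big)\ll e^{-2U}. \end{equation}
From now on we consider only $d\in\T_U$ with $\omega(\ell(d))\le10U$.

Let $\eta>0$ be small in terms of $R$ and $\epsilon$, and put $U_*=\lceil\eta U\rceil$. Let $\Qq(\alpha,\alpha')$ be the set of $q$ with $\alpha<\log\log q\le\alpha'$. Call $p\le Y$ \textsf{deficient} if there are integers $U_*\le\alpha<\alpha'\le\log\log p$ such that
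\[ \omega_{\Qq(\alpha,\alpha')}(p-1)<\alpha'-\alpha-\eta U. \]
Given $\alpha$ and $\alpha'$, write $H=\alpha'-\alpha\le U$. By \eqref{eq:sieve} with $\theta=e^{-\eta}$, the number of corresponding $p\le X$ is
\[ \ll\frac X{\log X}\exp\big(\eta(H-\eta U)-(1-e^{-\eta})H\big)\le\frac X{\log X}e^{-\eta^2U/2}. \]
So the deficient primes have reciprocal sum $O(U^3e^{-\eta^2U/2})$. By Lemma \ref{lem:index}(b), the bad primes with $u(p)\ge U_*$ have reciprocal sum $O(Ue^{-\eta U})$.

Discard all $d$ divisible by a prime $p$ of either of these two kinds. Lemma \ref{lem:few}, applied to $d/p$, shows that these $d$ have reciprocal sum $O(e^{-\eta^2U/4})$. Discard also the linked $d$ and those with $p_0^2\mid d$; they have reciprocal sum $O(e^{-U})$. Every surviving $d$ satisfies \eqref{eq:crowded}. We place its order $\ell(d)$ in $\M_U$.

It remains to estimate the reciprocal sum of these orders. For a surviving $d$, let
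\[ U_i=\max\{\lfloor u_i(d)\rfloor,U_*\}\quad(0\le i\le R),\qquad U_{R+1}=U_*,\qquad \Qq_i=\Qq(U_{i+1},U_i). \]
We claim that $m=\ell(d)$ satisfies
\begin{equation}\label{eq:profile} \omega_{\Qq_i}(m)\ge(i+1)(U_i-U_{i+1}-\eta U)\qquad(0\le i\le R). \end{equation}
This is trivial if $U_i=U_{i+1}$. Otherwise, each of $p_0,\dots,p_i$ has $\log\log p_h\ge U_i>U_*$, and so is good and not deficient. The primes in $\Qq_i$ exceed $\exp(e^{\eta U})>z$. Hence each $\ell(p_h)$, $0\le h\le i$, is divisible by at least $U_i-U_{i+1}-\eta U$ of them. No such prime occurs for two values of $h$, as $d$ is not linked. This proves \eqref{eq:profile}.

Now fix $U_0,\dots,U_R$. By Mertens' theorem,
\[ \sum_{P(m)\le Y}\frac1m\prod_{i=0}^R(i+1)^{\omega_{\Qq_i}(m)}\ll\exp\bigg(U+\sum_{i=0}^Ri(U_i-U_{i+1})\bigg). \]
So the $m$ with $P(m)\le Y$ that satisfy \eqref{eq:profile} have reciprocal sum $\ll e^{\Delta}$, where
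\begin{align*} \Delta&=U-\sum_{i=0}^R\big((i+1)\log(i+1)-i\big)(U_i-U_{i+1})+O_R(\eta U)\\
&=U-\sum_{i=1}^Ra_iU_i+O_R(\eta U+1)\le-\epsilon U+O_R(\eta U+1). \end{align*}
The last step uses \eqref{eq:crowded}. For small enough $\eta$, we get $\Delta\le-\epsilon U/2+O(1)$. There are at most $U^{R+1}$ choices of $U_0,\dots,U_R$, and so the distinct orders of the surviving $d$ have reciprocal sum $O(e^{-\epsilon U/3})$. Each of them has at most $10U$ distinct prime factors. Together with \eqref{eq:manyprimes}, this gives the lemma with $c=\min\{\epsilon/33,\eta^2/4\}$.
\end{proof}

Let $E^*(m)$ be the sum of $1/d$ over terminal $d$ with $\ell(d)=m$. The next lemma bounds the total size of $E^*$ after truncation at height $k/m$. It is important that the bound grows very slowly with $k$, since $k$ will measure how far $\ell$ is from being multiplicative and from agreeing with $\phi$.

\begin{lem}\label{lem:weight} Let $0<\beta\le\frac12$. There are numbers $W(m)\ge0$ with $\sum_mW(m)\le\exp(O(1/\beta))$ and
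\[ \min\{k/m,E^*(m)\}\le k^\beta W(m)\qquad\text{for all $k,m\ge1$}. \]
\end{lem}

\begin{proof} For $m\in\M_U$, let $E_U(m)$ be the contribution of $\T_U$ to $E^*(m)$. Put $E_U(m)=0$ for other $m$, and let $E_0=E^*-\sum_{U\ge1}E_U$. Since $\min\{a,b\}\le a^\beta b^{1-\beta}$, the displayed inequality holds with
\[ W(m)=E_0(m)+\sum_{U\ge1}m^{-\beta}E_U(m)^{1-\beta}. \]
Lemma \ref{lem:terminal} gives $\sum_mE_0(m)\ll1$. By H\"older's inequality and Lemmas \ref{lem:few} and \ref{lem:terminal},
\begin{align*} \sum_{\omega(m)=K}m^{-\beta}E_U(m)^{1-\beta}&\le\bigg(\sum_{\substack{m\in\M_U\\ \omega(m)=K}}\frac1m\bigg)^{\beta}\bigg(\sum_{\omega(m)=K}E_U(m)\bigg)^{1-\beta}\\
&\ll\exp\big(-c\beta(K+U)+O(\sqrt{K+U})\big)\\
&\le\exp\big(-\tfrac12c\beta(K+U)+O(1/\beta)\big). \end{align*}
Summing over $K$ and $U$ costs only a factor $O(\beta^{-2})$.
\end{proof}

Given any $d$, remove its prime factors one at a time, largest first, until a terminal number is reached. This gives a factorization
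\begin{equation}\label{eq:peel} d=p_0\cdots p_{j-1}d',\qquad p_0>\dots>p_{j-1}>P(d'), \end{equation}
in which $j\ge0$, the primes $p_h$ are good, and $d'$ is terminal.

\begin{lem}\label{lem:decay} In \eqref{eq:peel}, we have $u(p_h)\le\sigma^{h-R}u(p_0)$ for $0\le h<j$.
\end{lem}

\begin{proof} Write $u_i=u_i(d)$. We show by induction on $l$ that $u_{h-l}\ge\sigma^{R-l}u_h$ for $0\le l\le h$. When $l\le R$, this holds because the $u_i$ are nonincreasing. When $l>R$, we use that $p_{h-l}\cdots p_{j-1}d'$ is not terminal, so that
\[ u_{h-l}\ge\frac1{1+\epsilon}\sum_{i=1}^Ra_iu_{h-l+i}\ge\frac{\sigma^{R-l}u_h}{1+\epsilon}\sum_{i=1}^Ra_i\sigma^i=\sigma^{R-l}u_h. \]
The lemma is the case $l=h$.
\end{proof}

\subsection{Completion of the argument}
\begin{proof}[Proof of the upper bound in Theorem \ref{thm:count}] If $d\in\D$, $p=P(d)$ and $M=\ell(d/p)$, then
\begin{equation}\label{eq:top} y<p\le x^3,\qquad \gcd(\ell(p),M)\le G,\qquad x/M<\ell(p)\le2Gx/M. \end{equation}
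We first remove the $d\in\D$ for which $p$ is bad. By Lemma \ref{lem:index}(c), those for which \eqref{eq:middle} fails have reciprocal sum $\ll\log x/(\log y)^3$. If \eqref{eq:middle} holds and $d/p$ is given, then \eqref{eq:top} confines $p$ to $O(L)$ dyadic intervals above $y$. By Lemma \ref{lem:index}(b), the sum of $1/p$ is then $O(L^2/(\log y)^2)$. As $\omega(M)\le5L$, Lemma \ref{lem:few} shows that the possible $d/p$ have reciprocal sum at most $\exp(O(\sqrt L))$.

Let $E'(n)$ be the contribution to $E(n)$ from the $d\in\D$ with $P(d)$ good. By the last paragraph and Lemma \ref{lem:reduce},
\begin{equation}\label{eq:discard} \sum_{n\text{ ordinary}}(E(n)-E'(n))\ll\frac1{\log x}. \end{equation}

Next we estimate the effect of adjoining one prime. Set $k(p,M)=\iota(p)\gcd(\ell(p),M)$, so that
\[ \lcm[M,\ell(p)]=\frac{M(p-1)}{k(p,M)}. \]
Take $\beta=1/\Lambda$, so that $L^\beta=e$. If $\omega(M)\le5L$, then
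\[ \sum_{q\mid M}q^{2\beta-1}\le e^2\sum_{q\le L}\frac1q+5e^2\ll\log\Lambda,\qquad\text{and hence}\qquad\sum_{g\mid M}\frac{g^{2\beta}}{\phi(g)}\le\Lambda^{O(1)}. \]
We have $k(p,M)^\beta\le\iota(p)^{1/2}+g^{2\beta}$, where $g=\gcd(\ell(p),M)$ divides both $M$ and $p-1$. So by Lemma \ref{lem:index}(a) and \eqref{eq:BT}, for $\omega(M)\le5L$ and $w\ge1$,
\begin{equation}\label{eq:onestep} \sum_{\substack{p\text{ good}\\ u(p)\le w}}\frac{k(p,M)^\beta}{p-1}\le w\Lambda^{O(1)}. \end{equation}
The good primes satisfying \eqref{eq:top} lie in $O(L)$ dyadic intervals above $y$, and they have $g\le G$. Applying Lemma \ref{lem:index}(a) and the Brun--Titchmarsh inequality in each interval gives, for the same $M$,
\begin{equation}\label{eq:laststep} \sum_{\substack{p\text{ good}\\ \eqref{eq:top}\text{ holds}}}\frac{k(p,M)^\beta}{p-1}\le\frac{L\Lambda^{O(1)}}{\log y}\le\frac{\exp(O(\Lambda))}{\log x}. \end{equation}

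Now let $d$ contribute to $E'(n)$, and let $p=P(d)$. Factor $d/p=p_0\cdots p_{j-1}d'$ as in \eqref{eq:peel}, and put $m=\ell(d')$ and $f=pp_0\cdots p_{j-1}$. By Lemma \ref{lem:decay},
\[ 1\le u(p_h)\le w_h:=2\sigma^{h-R}L\qquad(0\le h<j). \]
In particular, $j\ll\Lambda$. Starting from $m$, take least common multiples with $\ell(p_{j-1}),\dots,\ell(p_0),\ell(p)$, in that order. Each intermediate value $M$ divides $n$, and so has $\omega(M)\le5L$. At the end we reach $n=m\phi(f)/k$, where $k$ is the product of the $j+1$ factors $k(\cdot,M)$ met along the way.

The pair $(f,m)$ determines $n$ and $k$, and the $d$ belonging to this pair contribute at most $E^*(m)/\phi(f)$ to $E'(n)$. Since $\min\{1/n,\cdot\}$ is subadditive, Lemma \ref{lem:weight} yields
\[ \sum_n\min\Big\{\frac1n,E'(n)\Big\}\le\sum_{(f,m)}\frac1{\phi(f)}\min\Big\{\frac km,E^*(m)\Big\}\le\sum_{(f,m)}\frac{k^\beta W(m)}{\phi(f)}. \]
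For each $j$, we sum on $p$ by \eqref{eq:laststep}, then on $p_0,\dots,p_{j-1}$ in turn by \eqref{eq:onestep}, and last on $m$. Because
\[ \sum_{\substack{h\ge0\\ w_h\ge1}}\log w_h=\frac{\Lambda^2}{2|\log\sigma|}+O(\Lambda), \]
we arrive at
\begin{equation}\label{eq:mass} \sum_n\min\Big\{\frac1n,E'(n)\Big\}\le\frac1{\log x}\exp\Big(\frac{\Lambda^2}{2|\log\sigma|}+O(\Lambda\log\Lambda)\Big). \end{equation}

An ordinary $n$ with $nE(n)>t$ contributes at least $t/(4x)$ to \eqref{eq:discard} or at least $\min\{1,t\}/(4x)$ to \eqref{eq:mass}. After adding back the $n$ that are not ordinary and summing over dyadic intervals, we conclude that
\begin{equation}\label{eq:uniform} N(x,t)\le\Big(1+\frac1t\Big)\frac x{\log x}\exp\Big(\frac{\Lambda^2}{2|\log\sigma|}+O(\Lambda\log\Lambda)\Big). \end{equation}
The upper bound follows, as $\sigma$ can be taken arbitrarily close to $\rho$.
\end{proof}

\begin{rmk} The estimate \eqref{eq:uniform} is uniform in $t$. So with ERH, the exponent $\delta$ in Theorem \ref{thm:density} can be replaced by $1$.
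\end{rmk}

\section{From totients to orders: Proof of the lower bound in Theorem \ref{thm:count}}
We show that many totients are small multiples of orders $\ell(d)$ with $d/\ell(d)$ small, and we then repair the loss by means of Lemma \ref{lem:seed}. We rely on Ford's results on the number and the normal structure of totients \cite[Theorems 1, 10 and 11]{ford98}.

\begin{prop}\label{prop:fordtot} \begin{enumerate}
\item[(a)] With $D=2.1769\dots$, we have
\[ V(x)\asymp\frac x{\log x}\exp\big(C(\Lambda-\log\Lambda)^2+D\Lambda-(D+\tfrac12-2C)\log\Lambda\big). \]
\item[(b)] Let $h=h(x)\to\infty$. For all but $o(V(x))$ totients $v\le x$, the prime factors $q_0\ge q_1\ge\cdots$ of every preimage of $v$ satisfy
\[ \log\log q_i\le2\rho^iL\qquad\text{for }1\le i\le\lfloor2C(\Lambda-\log\Lambda)\rfloor-h. \]
\end{enumerate}
\end{prop}

Put $B=\frac x{\log x}\exp(C\Lambda^2)$. From (a) we need that
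\begin{equation}\label{eq:V} V(x)=B\exp(O(\Lambda\log\Lambda)),\qquad\text{and}\qquad V(x/a)\ll V(x)/a\quad(1\le a\le\sqrt x). \end{equation}
We apply (b) with $h=\lfloor\log\log\Lambda\rfloor$. Let $I=\lfloor2C(\Lambda-\log\Lambda)\rfloor-h$, and now let $w_i=2\rho^{\min\{i,I\}}L$. Then
\begin{equation}\label{eq:w} I\ll\Lambda,\qquad \Lambda\ll w_I\ll\Lambda\log\Lambda,\qquad \prod_{i=1}^Iw_i\le\exp(C\Lambda^2+O(\Lambda)). \end{equation}
Let $s(v)$ be the largest divisor of $v$ in which no prime exceeding $\Lambda^3$ appears to exactly the first power. Finally, set $T=\exp(\Lambda^{3/2})$.

\begin{lem}\label{lem:totients} There is an absolute constant $b_0$ such that, for large $x$, at least $\frac13V(x)$ totients $v\le x$ can be written as $\phi(b)\phi(d)$, where $b\le b_0$, $d$ is odd and squarefree, and
\[ \omega(d)\le\Lambda^{1.1}+1,\qquad s(\phi(d))\le T,\qquad \phi(d)/\ell(d)\le T^2. \]
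\end{lem}

\begin{proof} Fix one preimage of each totient $v\le x$; it has size $O(xL)$. Write it as $bd$, where $d$ is the product of the good primes that divide it exactly once. Then $v=\phi(b)\phi(d)$, and $b$ belongs to the set $\B$ of integers in which no good prime appears to exactly the first power. By Lemma \ref{lem:index}(b),
\[ \sum_{b\in\B}\frac1{\phi(b)}<\infty,\qquad\sum_{\substack{b\in\B\\ b\le x^2}}\frac{\log b}{\phi(b)}\ll1+\sum_{p\le x^2\text{ bad}}\frac{\log p}p\ll L^2. \]
A given $b$ occurs for at most $V(x/\phi(b))\le x/\phi(b)$ totients. So $b>\sqrt x$ for only $O(xL^2/\log x)=o(V(x))$ of them. By \eqref{eq:V}, we can choose $b_0$ so that $b_0<b\le\sqrt x$ for at most $\frac12V(x)$ of them.

From here on, we assume $b\le b_0$ and discard only $o(V(x))$ further totients. By \eqref{eq:smooth}, we may assume that $P(d)>y$. Put $\beta=1/\log\Lambda$. The number of $v\le x$ with $s(v)>\sqrt y$ is at most
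\[ xy^{-\beta/2}\sum_{a:\ s(a)=a}a^{\beta-1}\le xy^{-\beta/2}(\log\Lambda)^{O(1)}=o(V(x)), \]
and so we may assume that $s(\phi(d))\le\sqrt y$. Write $d=p_0p_1\cdots p_j$ with $p_0>\dots>p_j$. By Proposition \ref{prop:fordtot}(b), we may also assume that
\begin{equation}\label{eq:box} y<p_0\le\frac{2x}{\phi(p_1\cdots p_j)},\qquad u(p_i)\le w_i\quad(1\le i\le j). \end{equation}
Each $d$ corresponds to at most $b_0$ totients. We now discard three classes of $d$ satisfying \eqref{eq:box}. In each count we sum first over $p_0$.

The first class consists of those with $j>\Lambda^{1.1}$. By \eqref{eq:w}, their number is at most
\[ \frac x{\log y}\exp(C\Lambda^2+O(\Lambda))\sum_{j>\Lambda^{1.1}}\frac{O(w_I)^{j-I}}{(j-I)!}\le B\exp(O(\Lambda)-\Lambda^{1.1}). \]
For the remaining values of $j$, we have
\begin{equation}\label{eq:volume} \sum_{j\le\Lambda^{1.1}}\frac x{\log y}\prod_{i=1}^jO(w_i)\le B\exp(O(\Lambda^{1.2})). \end{equation}

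The second class consists of the remaining $d$ with $\prod_i\iota(p_i)>T$. By Lemma \ref{lem:index}(a), the sum of $\prod_i\iota(p_i)^{1/2}$ over all remaining $d$ is bounded by a constant times the left side of \eqref{eq:volume}. So this class has at most $BT^{-1/2}\exp(O(\Lambda^{1.2}))$ members.

The third class consists of the remaining $d$ with $s(\phi(d))>T$. Write $s(\phi(d))=s_0\cdots s_j$, where $s_i\mid p_i-1$. Since $s_0\le\sqrt y$, the Brun--Titchmarsh inequality and \eqref{eq:BT} show that the number of $d$ with given $s_0,\dots,s_j$ is
\[ \ll\frac1{\phi(s_0)\cdots\phi(s_j)}\cdot\frac x{\log y}\prod_{i=1}^jO(w_i). \]
Let $\gamma_q=\sum_{e\ge1}q^{e\beta}/\phi(q^e)\ll q^{\beta-1}$. By Rankin's method, the sum of $1/(\phi(s_0)\cdots\phi(s_j))$ over the possible tuples is at most
\[ T^{-\beta}\prod_{q\le\Lambda^3}(1+\gamma_q)^{j+1}\prod_{q>\Lambda^3}\Big((1+\gamma_q)^{j+1}-\frac{(j+1)q^\beta}{q-1}\Big). \]
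In the first product $q^\beta\le e^3$, so that product is $\exp(O(\Lambda^{1.2}))$. Each factor of the second is $1+O(\Lambda^{2.2}q^{2\beta-2})$, so that product is $O(1)$. By \eqref{eq:volume}, the third class has at most $BT^{-\beta}\exp(O(\Lambda^{1.2}))$ members.

By \eqref{eq:V}, all three classes have size $o(V(x))$. It remains to bound $\phi(d)/\ell(d)$ for the surviving $d$ (compare \cite[\S5.1]{KR01}). The number $\phi(d)/s(\phi(d))$ is squarefree, and each of its prime factors divides some $p_i-1=\iota(p_i)\ell(p_i)$. So it divides $\ell(d)\prod_i\iota(p_i)$, and hence $\phi(d)\le T^2\ell(d)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:count}] Lemma \ref{lem:seed}, with $\eta=\frac1{40}$ and $Y=\Lambda^{1.9}$, supplies an integer $n_0$ such that
\[ P(n_0)\le\Lambda^{1.9},\qquad \Lambda^{1.8}\le\log n_0\le\Lambda^{1.9},\qquad E(n_0)\ge n_0^{-1/2}. \]
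To each totient $v=\phi(b)\phi(d)$ of Lemma \ref{lem:totients}, assign the number
\[ n=\lcm[\ell(d),n_0]\le x\exp(\Lambda^{1.9}). \]
If $\ell(d_0)=n_0$, then $\lcm[d,d_0]$ is a primitive divisor of $2^n-1$. It is at most $dd_0$, and together with $\gcd(d,d_0)$ it determines $d_0$. Therefore $E(n)\ge E(n_0)/(d\tau(d))$. Since $\gcd(\ell(d),n_0)$ divides $s(\phi(d))$, we have $n\ge\ell(d)n_0/T$. Also, $d\le2^{\omega(d)}\phi(d)\le2^{\omega(d)}T^2\ell(d)$. Hence, for large $x$,
\[ nE(n)\ge\frac{n_0E(n_0)}{T^3\,4^{\omega(d)}}\ge\exp\big(\tfrac12\Lambda^{1.8}-O(\Lambda^{3/2})\big)>t. \]

The totient $v$ can be recovered from $n$ and the three integers $n/\ell(d)\le n_0$, $\phi(d)/\ell(d)\le T^2$ and $b\le b_0$. Consequently,
\[ N(x\exp(\Lambda^{1.9}),t)\ge\frac{V(x)}{3b_0T^2n_0}\ge\frac x{\log x}\exp\big(C\Lambda^2-O(\Lambda^{1.9})\big). \]
Every large real number has the form $X=x\exp(\Lambda^{1.9})$, and the right side above is then $\frac X{\log X}\exp((C+o(1))(\log\log\log X)^2)$. This completes the proof.
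\end{proof}

\section{Concluding remarks}
The proof of Theorem \ref{thm:count} allows $t$ to vary with $x$. By \eqref{eq:uniform} and the construction in the last section, the estimate holds uniformly for $|\log t|\le(\log\log\log x)^{7/4}$.

Ford determined the order of magnitude of $V(x)$, and one could ask for the same precision for $N(x,t)$. Our passage from totients to orders loses a factor $\exp(O(\Lambda^{1.9}))$, and we do not know whether $N(x,t)=o(V(x))$ for fixed $t$.

We have kept to the base $2$. We expect all three theorems to hold, with the same constants, for the primitive divisors of $a^n-1$ with any fixed integer $a\ge2$, since the constant $C$ comes from the factorizations of the numbers $p-1$ and not from the base. For Lucas sequences with irrational roots, one would need analogues of Proposition \ref{prop:fordtot} in which $p-1$ is replaced by $p+1$ at the inert primes.

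\end{document}
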